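# The extreme value limit of a vine copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extreme value limit of a vine copula has been derived when every pair copula in its first tree is asymptotically dependent, a condition that fails once a Gaussian or Frank copula is used there. We treat arbitrary regular vines, in any dimension, built from any combination of the twelve parametric families in standard software and their rotations. Every such vine is multivariate regularly varying. For all parameters outside a closed set of measure zero, we give its limit measure explicitly, through a limiting form of the usual simulation algorithm. Asymptotic dependence of any subset of variables can then be decided from a graph in polynomial time. The exceptional set cannot be removed: when all parameters are allowed, deciding asymptotic dependence of two variables is NP-hard. We also examine a suggestion of Simpson, Wadsworth and Tawn, that each variable belongs to only one simultaneously extreme group. For logistic and inverted logistic components, it is true for almost all parameters and false in general.

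**Keywords:** asymptotic dependence; exponent measure; multivariate extremes; regular variation; vine copula.

## 1 Introduction

Before a dependence model is used for extrapolation, one should know which of its variables can be large together, and in what proportions. Let $\boldsymbol U=(U_1,\ldots,U_d)$ have uniform margins, and write $\mathcal D=\{1,\ldots,d\}$ and $X_i=-\ln(1-U_i)$. The variables indexed by $\mathcal C\subseteq\mathcal D$ are asymptotically dependent if
$$\chi_{\mathcal C}=\lim_{x\to\infty}e^x\Pr(X_i>x,\ i\in\mathcal C)$$
is positive. The coefficient $\eta_{\mathcal C}$ of Ledford and Tawn (1996) is the reciprocal of the exponential decay rate of the same probability. Thus $\chi_{\mathcal C}>0$ implies $\eta_{\mathcal C}=1$, but the converse can fail.

All the values $\chi_{\mathcal C}$ are determined by one object. Put $Y_i=1/(1-U_i)-1/U_i$, which keeps track of both tails. The copula is *regularly varying*, with limit measure $\Lambda$ on $\mathbb R^d\setminus\{\boldsymbol 0\}$, if
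$$n\,\mathrm E f(\boldsymbol Y/n)\to\int f\,d\Lambda,\qquad n\to\infty, \tag{1}$$
for every bounded continuous $f$ that vanishes near the origin. This measure gives the limit law of componentwise maxima. It also gives the *extremal dependence structure* $\mathcal A$ (Simpson et al., 2020), the collection of non-empty sets $A$ for which $\Lambda\{y_i>0,\ i\in A;\ y_i\le0,\ i\notin A\}>0$.

Vine copulas (Joe, 1996; Bedford and Cooke, 2002; Aas et al., 2009) are assembled from $d(d-1)/2$ bivariate copulas. Joe et al. (2010) showed that tail dependence throughout the first tree is inherited by the vine, and derived recursions for its tail dependence function. They also observed that a margin can be tail dependent without this condition. Li and Wu (2013) computed tail densities in low dimensions, and Kiriliouk et al. (2025) developed the corresponding limits for regular vines, which they call X-vines. These are concentrated on the region where all variables are large together.

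Simpson et al. (2021) allowed asymptotically independent components, and obtained gauge functions and values of $\eta_{\mathcal C}$ for several classes of vines. Papastathopoulos and Wadsworth (2026) use related methods on block graphs. A gauge function does not by itself determine $\chi_{\mathcal C}$ when $\eta_{\mathcal C}=1$; see Lee and Wadsworth (2025). Simpson et al. (2021) note this limitation. They leave open whether their trivariate vine can have the structure $\{\{2\},\{1,3\}\}$, and suggest that, for the components they consider, $\mathcal A$ is a partition in every dimension.

In this paper, we find $\Lambda$ for vines whose families are chosen freely, edge by edge. We run the simulation algorithm with one extreme input and follow that value through the vine. At each edge it is transferred to another variable, carried into a neighbouring tree, or lost. The description is modelled on the tail chains and tail trees of Janssen and Segers (2014) and Segers (2020).

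The main difficulty is that a lost extreme leaves values of intermediate size, from which later edges can rebuild it. For Markov chains, Resnick and Zeber (2013) exclude returns to extreme states by a regularity condition. For vines, we prove that such returns are confined to a null set of parameters. We also show that they can encode an NP-complete problem.

Section 2 sets up the simulation algorithm, and Section 3 describes a single pair copula. The main results, Theorems 1 and 2, are in Section 4. Section 5 concerns the exceptional parameters. Proofs are in the Appendix.

## 2 Vine copula modelling

### 2.1 Preliminaries

We use the standard definition of a regular vine (Bedford and Cooke, 2002; Kurowicka and Cooke, 2006), with one fixed copula $C_e$ on each edge $e=(a,b\mid S)$. We write $Sa$ for $S\cup\{a\}$.

The *nodes* of the vine are the empty set, the singletons, and the sets $Sab$, which are distinct for distinct edges. The *children* of $Sab$ are $Sa$ and $Sb$, and the child of a singleton is the empty set. By the proximity condition, $Sa$ and $Sb$ are nodes that have $S$ as a child. Every node other than $\mathcal D$ is a descendant of $\mathcal D$.

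Whenever $S$ is a child of $Sa$, we call $U_{a\mid S}=F_{a\mid S}(U_a\mid\boldsymbol U_S)$ a *residual*. There are $d^2$ residuals, including the variables $U_a$ themselves.

An *order* is a permutation $(a_1,\ldots,a_d)$ in which each initial segment is a child of the next. Its residuals $U_{a_k\mid a_1,\ldots,a_{k-1}}$, $k=1,\ldots,d$, are independent and uniform. Every residual belongs to some order. For each edge $(a,b\mid S)$, some order contains both $U_{a\mid S}$ and $U_{b\mid Sa}$, and likewise with $a$ and $b$ exchanged. Every variable begins some order, found by descending from $\mathcal D$ through children that contain it.

For a bivariate copula $C(u,v)$, let $h(v\mid u)=\partial C/\partial u$ and $h^*(u\mid v)=\partial C/\partial v$. For our families these are continuous on $(0,1)^2$, and are increasing bijections of $(0,1)$ in their first argument. Define a homeomorphism $M$ of $(0,1)^2$ by
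$$M(u,p)=(v,q),\qquad h(v\mid u)=p,\qquad q=h^*(u\mid v).$$
Its inverse is the map associated with the transposed copula. On the edge $e=(a,b\mid S)$,
$$(U_{b\mid S},\,U_{a\mid Sb})=M_e(U_{a\mid S},\,U_{b\mid Sa}). \tag{2}$$

### 2.2 Simulation from a given variable

Fix a variable $j$ and an order beginning with it. Relabel so that this order is $(1,\ldots,d)$, and write each edge as $(a,b\mid S)$ with $a<b$, transposing its copula if necessary. We call the arguments of $M_e$ in (2) the first and second *inputs* of $e$, and its values the *outputs*.

A *swap* changes an order $(\ldots,a,b,\ldots)$ into $(\ldots,b,a,\ldots)$, where $a<b$ and $(a,b\mid S)$ is an edge, with $S$ the set of preceding entries. It replaces the inputs of this edge by its outputs and leaves the other residuals unchanged.

**Lemma 1.**

(a) *For each $m\ge2$ there is an order $(a_1,\ldots,a_{m-1})$ of the sub-vine on $\{1,\ldots,m-1\}$ such that $(a_k,m\mid a_1,\ldots,a_{k-1})$ is an edge for each $k<m$. As $m$ varies, these are all the edges.*

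(b) *Every order can be reached from $(1,\ldots,d)$ by swaps.*

*Proof.* The variable $m$ is in the conditioned pair of the node $\{1,\ldots,m\}$. If $m$ is in the conditioned pair of $Sam$, the only child containing $m$ is $Sm$. This has child $S$, so either $S$ is empty or $m$ is again a conditioned variable. The descendants of $\{1,\ldots,m\}$ that contain $m$ therefore form a chain, which gives the stated edges. There are $d(d-1)/2$ of them in total, proving (a).

For (b), take an order with $d$ in position $k+1$, and apply (a) with $m=d$. The entries before $d$ form the set $\{a_1,\ldots,a_k\}$, and those after it are $a_{k+1},\ldots,a_{d-1}$. Deleting $d$ thus leaves an order of the sub-vine on $\{1,\ldots,d-1\}$. Reach that order by induction, with $d$ last, and then swap $d$ past $a_{d-1},\ldots,a_{k+1}$. ∎

Part (a) gives the usual simulation algorithm (Dißmann et al., 2013). Take $U_1,W_2,\ldots,W_d$ independent and uniform. At *stage* $m=2,\ldots,d$, set $U_{m\mid1,\ldots,m-1}=W_m$ and apply (2) to the edges in (a), for $k=m-1,\ldots,1$. Every residual other than the $d$ starting values is an output of exactly one edge.

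## 3 Pair copulas with one extreme argument

### 3.1 The families

We call a pair copula *standard* if it is in Table 1, or is obtained from one there by reflecting either or both arguments. These are the parametric families of the R package VineCopula; see Joe (2014) and Czado (2019). Their formulae and open parameter sets are recalled in Appendix A. The Gumbel copula is the logistic extreme value copula, and reflecting both of its arguments gives the inverted logistic copula.

Signs $-$ and $+$ refer to the endpoints $0$ and $1$. A side of the unit square is *open* if the density extends to a positive continuous function on that side, corners excluded.

| Family | Tail dependent corners | Open sides |
|---|---|---|
| Independence, Frank, BB8 | none | all |
| Gaussian ($\rho\ne0$) | none | none |
| Student | all | none |
| Clayton | $(-,-)$ | $u=1$, $v=1$ |
| Joe | $(+,+)$ | $u=0$, $v=0$ |
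| Gumbel, BB6 | $(+,+)$ | none |
| BB1, BB7 | $(-,-)$, $(+,+)$ | none |
| Tawn | $(+,+)$ | $u=1$, $v=0$ if $\psi_1<1$; $\ u=0$, $v=1$ if $\psi_2<1$ |

*Table 1: Boundary behaviour of the unreflected families.*

### 3.2 Boundary behaviour

A *path* is a function $u(s)\in(0,1)$, considered as $s\downarrow0$. Write $\|u\|=\min(u,1-u)$, $t=-\ln s$ and $y=-\ln\|u\|$. A path is

- *moderate* if it converges to a point of $(0,1)$;
- *extreme*, with limit $r^-$ or $r^+$, if $u/s$ or $(1-u)/s$, respectively, converges to $r\in(0,\infty)$;
- *intermediate with rate* $\kappa$ if one of the following mutually exclusive relations holds:

$$y/t\to\kappa\in(0,1),\qquad \ln y/\ln t\to\kappa\in(0,1),\qquad (t-y)/\ln t\to\kappa\in(0,\infty).$$

An intermediate path has $\|u\|\to0$ and $\|u\|/s\to\infty$.

**Proposition 1.** *Let $C$ be standard. Let one of the paths $u,p$ be extreme with sign $\sigma$, let the other be moderate, and put $(v,q)=M(u,p)$.*

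(a) *Suppose $u$ is extreme. If side $\sigma$ of $u$ is not open and neither corner $(\sigma,\pm)$ is tail dependent, then $v$ is intermediate. Otherwise, after removal of at most one exceptional point, $(0,1)$ is a disjoint union of non-empty open intervals, one for each tail dependent corner $(\sigma,\tau)$ and one for the side if it is open.*

- *If $\lim p$ is in the interval of a corner, then $v$ is extreme with sign $\tau$ and $q$ is moderate.*
- *If $\lim p$ is in the interval of the side, then $v$ is moderate and $q$ is extreme with sign $\sigma$.*

(b) *Suppose $p$ is extreme. If side $\sigma$ of $v$ is open, then $v$ is extreme with sign $\sigma$ and $q$ is moderate. Otherwise $v$ is intermediate.*

(c) *Whenever $v$ is intermediate in (a) or (b), its rate is one of finitely many non-constant rational functions of the parameter of $C$.*

In the cases with an extreme output, the limits of the outputs depend only on those of the inputs. We denote this map by $\bar M$. At a corner $(\sigma,\tau)$, let $K(z)$ and $K^*(z)$ be the limits of $h$ and $h^*$ when $\|v\|/\|u\|\to z$. At an open side of $u$, let $H(v)=\lim h(v\mid u)$, and at an open side of $v$, let $H^*(u)=\lim h^*(u\mid v)$. In these three cases, respectively,
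$$
\begin{aligned}
\bar M(r^\sigma,p)&=\big((rz)^\tau,\ K^*(z)\big), && z=K^{-1}(p),\\
\bar M(r^\sigma,p)&=\big(v,\ \{rH'(v)\}^\sigma\big), && v=H^{-1}(p),\\
\bar M(u,r^\sigma)&=\big(\{r/H^{*\prime}(u)\}^\sigma,\ H^*(u)\big).
\end{aligned}\tag{3}
$$
Appendix A gives these maps in closed form and proves the proposition.

## 4 Tail dependence of regular vine copulas

### 4.1 The limit measure

For each $j\in\mathcal D$, fix an order beginning with $j$. For a sign $\sigma$, the *limit algorithm* is the algorithm of Section 2.2, started with $U_j=1^\sigma$ and the same uniform variables $W_2,\ldots,W_d$. It uses an additional symbol $\dagger$, and applies the following rules at each edge.

1. If both inputs are in $(0,1)$, apply $M_e$.
2. If one input is extreme, the other is in $(0,1)$, and Proposition 1 gives an extreme output, apply $\bar M_e$.
3. In all other cases, set both outputs to $\dagger$.

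In the original labelling, define $\Theta_i^{j,\sigma}=\tau/r$ if $U_i$ receives the value $r^\tau$, and $\Theta_i^{j,\sigma}=0$ otherwise. One draw of $\boldsymbol\Theta^{j,\sigma}$ takes $d(d-1)/2$ bivariate steps.

**Theorem 1.** *Take any regular vine and any standard family on each edge. Let $\Omega$ be the product of their parameter sets.*

(a) *For every $\theta\in\Omega$, the vine copula is regularly varying.*

(b) *There is a relatively closed set $E\subset\Omega$ of Lebesgue measure zero with the following property. If $\theta\notin E$, then for all $j$ and $\sigma$, and all measurable $f\ge0$ vanishing outside $\{\sigma y_j>0\}$,*
$$\int f\,d\Lambda=\int_0^\infty \mathrm E f(x\boldsymbol\Theta^{j,\sigma})\,x^{-2}\,dx. \tag{4}$$
*These identities determine $\Lambda$. In particular, for any $j\in\mathcal C$,*
$$\chi_{\mathcal C}=\mathrm E\min_{i\in\mathcal C}\big(\Theta_i^{j,+}\big)_+. \tag{5}$$

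(c) *For every $\theta\in\Omega$, the right-hand side of (5) is a lower bound for $\chi_{\mathcal C}$. Identity (4) holds at every $\theta$ for which, almost surely, no $U_i$ receives $\dagger$.*

Theorem 1 is proved in Appendix B. The idea behind (b) is to run an edge backwards. If the edge creates an extreme output from inputs that are not extreme, Proposition 1(c) forces its first input to have a rate set by the parameter of that edge. The input does not depend on that parameter, so this requires a coincidence.

For $\theta\notin E$, the max-stable limit of componentwise maxima, on unit Fréchet margins, has distribution function $\exp\{-V(\boldsymbol x)\}$. By (4),
$$V(\boldsymbol x)=\sum_{j=1}^d x_j^{-1}\Pr\big(j\text{ is the smallest index maximising }\Theta_i^{j,+}/x_i\big).$$

### 4.2 A graphical criterion

Form a graph $\Gamma$ whose $2d^2$ vertices are the residuals with a sign attached. Each edge $e=(a,b\mid S)$ of the vine contributes the following *links*:

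- $(a\mid S,\sigma)$ to $(b\mid S,\tau)$, if the corner $(\sigma,\tau)$ of $C_e$ is tail dependent;
- $(a\mid S,\sigma)$ to $(a\mid Sb,\sigma)$, if side $\sigma$ of its first argument is open;
- $(b\mid S,\sigma)$ to $(b\mid Sa,\sigma)$, if side $\sigma$ of its second argument is open.

The graph depends only on the vine and the families, and can be read from Table 1. Each link joins an input of its edge to an output.

A *route* from $(j,\sigma)$ is a set of marked vertices constructed as follows. Mark $(j,\sigma)$, and visit the edges in the sequence used by the algorithm. Whenever an input is marked and has links belonging to the current edge, choose one of them and mark its other end.

**Theorem 2.** *Let $\theta\notin E$.*

(a) *For any $A\subseteq\mathcal D$ and $j\in A$, we have $A\in\mathcal A$ if and only if some route from $(j,+)$ marks $(i,+)$ precisely for the variables $i\in A$.*

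(b) *For any $\mathcal C\subseteq\mathcal D$, whether $\chi_{\mathcal C}>0$ can be decided from $\Gamma$ in $O(d^3)$ operations.*

(c) *If no Student or Tawn copula is used, then $\chi_{\mathcal C}>0$ if and only if the vertices $(i,+)$, $i\in\mathcal C$, lie in one connected component of $\Gamma$. In this case $\mathcal A$ is a partition of $\mathcal D$.*

The proof is in Appendix C. If no side is open, a route never leaves the first tree. This gives a converse to the sufficient condition of Joe et al. (2010).

**Corollary 1.** *Let every pair copula be logistic, inverted logistic or Gaussian, and none the independence copula. For $\theta\notin E$, the members of $\mathcal A$ are the components of the first tree after its non-logistic edges are deleted.*

### 4.3 Examples

Take $d=3$, with Frank copulas on the edges $12$ and $23$, and a logistic copula with parameter $\gamma\in(0,1)$ on $13\mid2$. Let $k_1(v)=c_{12}(1,v)$ and $k_3(v)=c_{23}(v,1)$ be the boundary values of the Frank densities. Starting from $U_1=1^+$, the algorithm gives $U_2$ the density $k_1$. It then gives
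$$\Theta_3^{1,+}=\frac{k_3(U_2)}{k_1(U_2)\,K^{-1}(W_3)}.$$
No $\dagger$ occurs, so for all parameters
$$\chi_{\{1,3\}}=\int_0^1\Big[k_1(v)+k_3(v)-\big\{k_1(v)^{1/\gamma}+k_3(v)^{1/\gamma}\big\}^\gamma\Big]dv.$$

Next take a four-dimensional $D$-vine with a Gaussian copula on $23$, a logistic copula on $14\mid23$, and Clayton copulas elsewhere. The vertices $1$, $1\mid2$, $1\mid23$, $4\mid23$, $4\mid3$, $4$, all with sign $+$, form a component of $\Gamma$. For $\theta\notin E$ we obtain $\mathcal A=\{\{1,4\},\{2\},\{3\}\}$, although only the last tree has upper tail dependence. Making $13\mid2$ Gaussian breaks this component, and then $\chi_{\{1,4\}}=0$ for almost all parameters.

## 5 Exceptional parameter values

The results of this section are proved in Appendix D. Logistic parameters follow the convention $V(x,y)=(x^{-1/\alpha}+y^{-1/\alpha})^\alpha$.

### 5.1 The trivariate case

Let the edges $12$ and $23$ be inverted logistic, with parameters $\alpha,\beta\in(0,1)$, and let $13\mid2$ be logistic, with parameter $\gamma\in(0,1)$. Simpson et al. (2021) show that $\eta_{\{1,3\}}=1$ for all parameter values.

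**Proposition 2.** *If $\alpha\ne\beta$, then $\chi_{\{1,3\}}=0$. If $\alpha=\beta$, then $\chi_{\{1,3\}}=2-2^\gamma$ and $\mathcal A=\{\{2\},\{1,3\}\}$.*

The structure left open in that paper therefore occurs, but only when $\alpha=\beta$.

### 5.2 Overlapping groups of extreme variables

By Theorem 2(c), vines with logistic, inverted logistic and independence components have a partition as their structure for almost all parameters. This fails for some parameters.

**Proposition 3.** *Consider the six-dimensional $D$-vine with*

- *inverted logistic copulas with parameter $1/2$ on $12$, $56$, $13\mid2$, $46\mid5$ and $25\mid34$;*
- *logistic copulas with parameter $1/2$ on $23$, $34$ and $16\mid2345$, and with parameter $2/3$ on $45$;*
- *independence copulas elsewhere.*

*Both $\{1\}$ and $\{1,6\}$ belong to $\mathcal A$.*

### 5.3 Computational complexity

Unless $\mathrm P=\mathrm{NP}$, no efficient rule can extend Theorem 2(b) to all parameters.

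**Theorem 3.** *Consider $D$-vines in which each pair copula is the independence copula, the Student copula with $(\rho,\nu)=(0,4)$, or a Gaussian copula with $\rho>0$ and $\rho^2$ a given rational number. It is NP-hard to distinguish between the following cases:*

(i) $\chi_{\{1,d\}}>0$;

(ii) $\Pr(X_1>x,X_d>x)=O\{e^{-(1+\delta)x}\}$ *for some* $\delta>0$.

*In particular, deciding whether $\chi_{\{1,d\}}>0$ and deciding whether $\eta_{\{1,d\}}=1$ are both NP-hard.*

Janßen et al. (2023) proved NP-completeness of a different problem, that of deciding whether a given matrix of tail dependence coefficients is attained by any distribution. In Theorem 3 the distribution is fully specified.

## 6 Discussion

Apart from a closed null set of parameters, the extreme value limit of a standard vine is obtained by following a single extreme value through its edges. Which variables are asymptotically dependent is then fixed by the families, and the parameters control only the strength of that dependence. An estimator with an absolutely continuous distribution on $\Omega$ avoids the exceptional set with probability one. The limits in (4) extend X-vines to measures that place mass on lower-dimensional faces and in several orthants.

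There are three limitations. First, we have not described $E$ explicitly, and Theorem 3 suggests that it is complicated. Second, models that tie parameters together, such as stationary $D$-vines, can lie inside $E$; Proposition 2 with $\alpha=\beta$ is an example. Parts (a) and (c) of Theorem 1 still apply to them. Third, we give no rates of convergence. The discontinuity in Proposition 2 shows that convergence cannot be uniform near $E$, so sub-asymptotic summaries remain important there.

## Appendix

### A Proof of Proposition 1

Reflecting the first argument of $C$ replaces $(u,q)$ by $(1-u,1-q)$. Reflecting the second replaces $(v,p)$ by $(1-v,1-p)$. It is therefore enough to treat the unreflected families.

Since $h(\cdot\mid u)$ is increasing, a limit relation for $h$ with a continuous, strictly monotone limit can be inverted. At a corner this gives $\|v\|/\|u\|\to K^{-1}(\lim p)$ whenever $u$ tends to the relevant endpoint, at any speed.

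At an open side of $u$, the boundary value of the density is $H'$, and integration gives $\|h^*(u\mid v)\|\sim\|u\|H'(v)$. The same holds with the arguments exchanged. If $u$ is moderate and $p$ tends to an endpoint, then $v$ tends to that endpoint. These observations give (3). It remains to find the limit functions and the rates. For independence, $H(v)=v$ on every side.

#### A.1 Gaussian and Student copulas

Let $z_u=\Phi^{-1}(u)$. The Gaussian copula, with $0<|\rho|<1$, has $z_v=\rho z_u+(1-\rho^2)^{1/2}z_p$. Since $-\ln\|u\|\sim z_u^2/2$, the path $v$ is intermediate, with rate $\rho^2$ in (a) and $1-\rho^2$ in (b).

For the Student copula, with $|\rho|<1$ and $\nu>0$, let $t_\nu$ be the Student distribution function and $y_u=t_\nu^{-1}(u)$. Then
$$y_v=\rho y_u+\xi\,(\nu+y_u^2)^{1/2},\qquad \xi=\Big(\frac{1-\rho^2}{\nu+1}\Big)^{1/2}t_{\nu+1}^{-1}(p). \tag{6}$$
In (a), $y_v/|y_u|\to b=\sigma\rho+\lim\xi$. The exceptional point is $b=0$. For $b\ne0$,
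$$\bar M(r^\sigma,p)=\bigg((r|b|^{-\nu})^{\operatorname{sign}b},\ \ t_{\nu+1}\Big\{\frac{\sigma-\rho b}{|b|}\Big(\frac{\nu+1}{1-\rho^2}\Big)^{1/2}\Big\}\bigg).$$
In (b), $|y_v|\asymp s^{-1/(\nu+1)}$, so $v$ is intermediate with rate $\nu/(\nu+1)$.

#### A.2 Archimedean copulas

Here $\varphi(C)=\varphi(u)+\varphi(v)$, with $\varphi''>0$ on $(0,1)$. The copulas are exchangeable, and
$$h(v\mid u)=\frac{\varphi'(u)}{\varphi'(C)},\qquad c(u,v)=-\frac{\varphi''(C)\varphi'(u)\varphi'(v)}{\varphi'(C)^3}.$$
Near $1$, $\varphi(u)$ is asymptotic to a multiple of $(1-u)^\mu$. Near $0$, it is of one of two types:

- *power type*, asymptotic to a multiple of $u^{-\lambda}$;
- *log type*, equal to $\phi^\lambda$, where $\phi(u)+\ln u$ is analytic at $0$.

The asymptotic relations may be differentiated once. In the following table, $\zeta>1$.

| Family | $\varphi(u)$ | $\mu$ | Type at $0$ | $\lambda$ |
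|---|---|---|---|---|
| Clayton | $u^{-\delta}-1,\ \delta>0$ | $1$ | power | $\delta$ |
| Gumbel | $(-\ln u)^\zeta$ | $\zeta$ | log | $\zeta$ |
| Frank | $-\ln\{(1-e^{-\delta u})/(1-e^{-\delta})\},\ \delta\ne0$ | $1$ | log | $1$ |
| Joe | $-\ln\{1-(1-u)^\zeta\}$ | $\zeta$ | log | $1$ |
| BB1 | $(u^{-\delta}-1)^\zeta,\ \delta>0$ | $\zeta$ | power | $\delta\zeta$ |
| BB6 | $[-\ln\{1-(1-u)^\zeta\}]^\delta,\ \delta>1$ | $\delta\zeta$ | log | $\delta$ |
| BB7 | $\{1-(1-u)^\zeta\}^{-\delta}-1,\ \delta>0$ | $\zeta$ | power | $\delta$ |
| BB8 | $-\ln[\{1-(1-\delta u)^\zeta\}/\{1-(1-\delta)^\zeta\}],\ 0<\delta<1$ | $1$ | log | $1$ |

*Upper tail, $\mu=1$.* The formula for $c$ shows that the upper sides are open. The function $H(v)=\varphi'(1)/\varphi'(v)$ maps onto $(0,1)$.

*Upper tail, $\mu>1$.* If $(1-v)/(1-u)\to z$, then $1-C\sim(1-u)(1+z^\mu)^{1/\mu}$. Hence $K(z)=(1+z^\mu)^{1/\mu-1}$, which maps onto $(0,1)$, and $K^*(z)=K(1/z)$. In (b),
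$$1-h\asymp u-C\asymp\varphi(v)\asymp(1-v)^\mu,$$
so the rate is $1/\mu$.

*Lower tail, power type.* If $v/u\to z$, then $C\sim u(1+z^{-\lambda})^{-1/\lambda}$. Hence $K(z)=(1+z^{-\lambda})^{-1-1/\lambda}$, which maps onto $(0,1)$, and $K^*(z)=K(1/z)$. In (b), $C\sim v$ and $h\asymp v^{1+\lambda}$, so the rate is $1/(1+\lambda)$.

*Lower tail, log type, $\lambda=1$.* For $u\to0$ and moderate $v$, we have $C\sim ue^{-\varphi(v)}$ and $c(u,v)\sim-\varphi'(v)e^{-\varphi(v)}$. The lower sides are open, with $H(v)=e^{-\varphi(v)}$.

*Lower tail, log type, $\lambda>1$.* Put $x=\phi(u)$, $y=\phi(v)$ and $\varrho=(x^\lambda+y^\lambda)^{1/\lambda}$, so that
$$h=(x/\varrho)^{\lambda-1}\phi'(u)/\phi'(C).$$
In (a), $x=t+O(1)$ and $h\sim(x/\varrho)^{\lambda-1}e^{x-\varrho}$. Thus $\varrho-x$ tends to a positive constant and $y\asymp t^{1-1/\lambda}$, giving the rate $1-1/\lambda$. In (b), $h\asymp y^{1-\lambda}e^{-y}$. Thus $t-y=(\lambda-1)\ln t+O(1)$, giving the rate $\lambda-1$.

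#### A.3 Tawn copulas

Put $x=-\ln u$ and $y=-\ln v$. The asymmetric logistic copula of Tawn (1988) is $C=e^{-\ell}$, where
$$\ell=(1-\psi_1)x+(1-\psi_2)y+\varrho,\qquad \varrho=\{(\psi_1x)^\zeta+(\psi_2y)^\zeta\}^{1/\zeta},\qquad\zeta>1.$$
Either both $\psi_i$ range over $(0,1)$, or one does and the other is fixed at $1$. Transposition exchanges $\psi_1$ and $\psi_2$. We have
$$h=e^{x-\ell}\ell_x,\qquad \ell_x=1-\psi_1+\psi_1(\psi_1x/\varrho)^{\zeta-1},\qquad c=e^{x+y-\ell}(\ell_x\ell_y-\ell_{xy}).$$

For moderate $v$, the density tends to $1-\psi_1$ as $u\to1$, and to $(1-\psi_2)v^{-\psi_2}$ as $u\to0$. This gives the open sides in Table 1, with $H(v)=(1-\psi_1)v$ and $H(v)=v^{1-\psi_2}$, respectively.

At the upper corner, $K(z)=\ell_x(1,z)$ and $K^*(z)=\ell_y(1,z)$. The range of $K$ is $(1-\psi_1,1)$. When $\psi_1<1$, it complements the range of $H$ on the side $u=1$, apart from the exceptional point $1-\psi_1$.

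Three cases remain.

- If $\psi_2=1$ and $u\to0$, then $h=e^{\psi_1x-\varrho}\ell_x$. A moderate $p$ forces $\varrho-\psi_1x$ to a positive limit, and the rate is $1-1/\zeta$.
- If $\psi_2=1$ and $p\to1$, then $1-h\asymp y^\zeta$, and the rate is $1/\zeta$.
- If $\psi_1=1$ and $p\to0$, then $h\asymp y^{1-\zeta}e^{-y}$, and the rate is $\zeta-1$.

Every rate found above is a non-constant rational function of the parameter of its family. ∎

### B Proof of Theorem 1

#### B.1 Existence of limits

We use two published results.

First, there is an o-minimal expansion of the real field in which $\exp$, $\Phi$, and the restrictions of real analytic functions to compact boxes are definable (van den Dries and Miller, 1994; Speissegger, 1999). Sets and functions described by first-order formulae in these are again definable.

Second, in such a structure, a definable function on $(0,1)$ has a limit in $[-\infty,\infty]$ at $0$. A definable set is Borel, and either has non-empty interior or has closure of measure zero (van den Dries, 1998).

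When the parameter is restricted to a compact box, the functions $h$ and $h^*$ of a standard family are definable jointly in their arguments and parameter. Only $t_\nu$ needs comment. It is expressed through the incomplete beta function
$$B(z;a,b)=z^a\int_0^1x^{a-1}(1-zx)^{b-1}dx.$$
The integral is analytic in $(z,a,b)$ for $|z|<1$ and $a,b>0$. This covers $z\le1/2$, and the identity $B(z;a,b)=B(a,b)-B(1-z;b,a)$ covers the rest.

Fix $j$ and $\sigma$. Run the ordinary algorithm with $(W_2,\ldots,W_d)=w$, taking $U_j=s$ if $\sigma=-$ and $U_j=1-s$ if $\sigma=+$. Each residual is then a definable function of $(s,w,\theta)$, locally in $\theta$. For fixed $w$ and $\theta$, each residual $U_\omega$ is a path for which both $\lim U_\omega$ and $\lim\|U_\omega\|/s$ exist, the second possibly infinite.

**Lemma 2.** *Fix $\theta$ and a finite set $F\subset[0,1]$. For almost every $w$, no residual has $\|U_\omega\|/s\to0$. Moreover, if one residual of an order is extreme, every other residual of that order converges to a point outside $F$.*

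*Proof.* Take distinct residuals $\omega,\omega'$ of one order, and $L,\varepsilon>0$. Let $B_\delta$ be the set of $w$ such that $\|U_\omega\|<Ls$ and $\operatorname{dist}(U_{\omega'},F)<\varepsilon$ for all $s<\delta$. When $(s,w)$ is uniform on $(0,1)^d$, the two residuals are independent and uniform. Hence
$$\delta\operatorname{Leb}(B_\delta)\le(2L\delta)(2|F|\varepsilon).$$
As $\delta\downarrow0$, the sets $B_\delta$ increase, and they cover the set on which $\lim\|U_\omega\|/s<L$ and $\lim U_{\omega'}\in F$. Letting $\varepsilon\to0$ shows that this set is null, for every $L$.

The same argument without $\omega'$ gives $\operatorname{Leb}\{\lim\|U_\omega\|/s<L\}\le2L$. Letting $L\to0$ proves the first claim. ∎

From now on, $F$ consists of $0$, $1$, and the exceptional points in Proposition 1 for all the pair copulas and their transposes.

By Lemma 2, $\tilde{\boldsymbol\Theta}^{j,\sigma}(w)=\lim s\boldsymbol Y$ is finite for almost every $w$. Its $i$th component is $\tau/r$ if $U_i$ is extreme with limit $r^\tau$, and is zero otherwise.

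Let $f$ be bounded and continuous, and vanish outside $\{\sigma y_j\ge\varepsilon\}$. Substitute $s=1/(nx)$ and note that $\sigma Y_j\le1/s$. For $n>1/\varepsilon$, dominated convergence gives
$$n\,\mathrm Ef(\boldsymbol Y/n)=\int_\varepsilon^\infty\!\!\int f\{xs\boldsymbol Y(s,w)\}\,dw\,\frac{dx}{x^2}\ \longrightarrow\ \int_0^\infty\mathrm Ef(x\tilde{\boldsymbol\Theta}^{j,\sigma})\,\frac{dx}{x^2}. \tag{7}$$
Any test function in (1) is a sum of $2d$ such functions. To see this, multiply it by the partition of unity proportional to $(\sigma y_j-\|\boldsymbol y\|_\infty/2)_+$.

This proves (a). It also proves (4) for every $\theta$, with $\tilde{\boldsymbol\Theta}$ in place of $\boldsymbol\Theta$. The same holds for (5), since $\Lambda$ is homogeneous and so puts no mass on the hyperplanes $\{y_i=1\}$.

#### B.2 Comparison with the limit algorithm

**Lemma 3.** *In the limit algorithm, the residuals of each order are in one of two states:*

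(I) *one is extreme, and all the others are in $(0,1)$;*

(II) *none is extreme, and at least one is $\dagger$.*

*Proof.* The initial order is in state (I). By the three rules, a swap takes (I) to (I) or (II), and takes (II) to (II). Now apply Lemma 1(b). ∎

Fix $w$ outside the null set of Lemma 2. We claim that every value other than $\dagger$ in the limit algorithm is the limit of the corresponding path. This follows by induction over the edges, using continuity of $M_e$ for rule 1 and Proposition 1 for rule 2. Thus $\Theta_i=\tilde\Theta_i$ unless $U_i$ receives $\dagger$, in which case $\Theta_i=0$. This proves (c).

Say that an edge *revives* at $(\theta,w)$ if one of its output paths is extreme while neither input path is. Suppose that no edge revives, and that $U_i$ receives $\dagger$. We show that the path $U_i$ is not extreme.

Take a sequence of swaps leading to an order that begins with $i$. Consider the first swap whose result is in state (II). Its inputs are an extreme path and a moderate path, and the moderate limit is not exceptional, by Lemma 2. Since rule 3 was used, Proposition 1 shows that its first output is intermediate. That output converges to $0$ or $1$, so by Lemma 2 no residual of the new order is extreme. As no edge revives, no later order in the sequence has an extreme residual.

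Hence $\tilde{\boldsymbol\Theta}=\boldsymbol\Theta$ for almost every $w$ at which no edge revives.

#### B.3 Revival is exceptional

Fix an edge $e$, with parameter $\theta_e$. Let $R$ be the set of $(\theta,w)$ at which $e$ revives. Let $\kappa_1,\ldots,\kappa_N$ be the rate functions in Proposition 1(c) for the transposed family, which is also standard. Let $R'$ be the set of $(\theta,w)$ at which the first input of $e$ is intermediate, with rate in $\{\kappa_1(\theta_e),\ldots,\kappa_N(\theta_e)\}$. Both sets are definable locally in $\theta$, and so are Borel.

Suppose that $e$ revives, with $w$ outside the null set of Lemma 2. One output is extreme, so the other is moderate with a limit that is not exceptional. Apply Proposition 1 to $M_e^{-1}$. Neither input of $e$ is extreme, so the first input is intermediate, with one of the rates $\kappa_k(\theta_e)$. For each $\theta$, the section of $R\setminus R'$ is therefore null.

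The first input of $e$ is computed before $e$ is used, so it does not depend on $\theta_e$. Fix $w$ and all the other parameters. This input then has at most one rate, say $\kappa$. Membership of $R'$ requires $\kappa_k(\theta_e)=\kappa$ for some $k$, which defines a null set of $\theta_e$. For the independence copula, $R'$ is empty. By Fubini's theorem $R'$ is null, and hence so is $R$.

It follows that the set of $\theta$ at which the section of $R$ has positive measure is null. This is also the set of $\theta$ at which that section has non-empty interior. It is therefore locally definable, and its closure in $\Omega$ is null.

Let $E$ be the union of these closures over $e$, $j$ and $\sigma$. For $\theta\notin E$, we have $\tilde{\boldsymbol\Theta}^{j,\sigma}=\boldsymbol\Theta^{j,\sigma}$ almost surely, and (b) follows from (7). ∎

### C Proof of Theorem 2

A swap cannot increase the number of marks in an order. By Lemma 1(b), a route therefore marks at most one residual of each order, and no edge has two marked inputs.

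*(a)* By (4), $A\in\mathcal A$ if and only if $\{i:\Theta_i^{j,+}>0\}=A$ with positive probability. By Proposition 1 and Lemmas 2 and 3, the extreme values in the limit algorithm almost surely form a route. We must show that every route has positive probability.

Suppose that a given route has been reproduced up to stage $m-1$, for a set of $(w_2,\ldots,w_{m-1})$ of positive measure. By Lemma 1(a), the first inputs at stage $m$ belong to a single order. If none is marked, nothing is marked at this stage.

Otherwise exactly one is marked, and the others are in $(0,1)$ by Lemma 3. The second input of the edge with the marked input is then the image of $w_m$ under an increasing bijection of $(0,1)$. By Proposition 1(a), each available link is followed for an interval of values of $w_m$. At the later edges of this stage, only the second input can be marked, and Proposition 1(b) leaves no choice. Fubini's theorem completes the induction.

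*(b)* Fix $j\in\mathcal C$. By (5) and the proof of (a), $\chi_{\mathcal C}>0$ if and only if some route from $(j,+)$ marks $(i,+)$ for all $i\in\mathcal C$.

For a residual $\omega$, let $D(\omega)$ be the set of $i\in\mathcal C$ such that $U_i$ is $U_\omega$ or is computed from it through a sequence of edges. Let $D(e)$ be the union of these sets over the two outputs of $e$. Every variable after the first is an output of an edge that has an earlier variable as an input, so $D(j)=\mathcal C$.

Working backwards through the algorithm, call a vertex $(\omega,\sigma)$ *good* if both of the following hold.

- If $\omega$ is a variable in $\mathcal C$, then $\sigma=+$.
- For each edge $e$ with input $\omega$ and $D(e)\ne\emptyset$, some link of $e$ leads from $(\omega,\sigma)$ to a good vertex $(\omega',\sigma')$ with $D(\omega')=D(e)$.

The sets $D$ and the good vertices can be found in $O(d^3)$ operations. We show that the required route exists if and only if $(j,+)$ is good.

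If $(j,+)$ is good, choose the links in the definition whenever they apply. By backward induction, a marked good vertex $(\omega,\sigma)$ leads to marks at $(i,+)$ for all $i\in D(\omega)$. Taking $\omega=j$ gives the route.

Conversely, suppose the route exists. Let $\omega$ be a marked input of $e$, and let $i\in D(e)$. Take a sequence of swaps leading to an order that begins with $i$. Each computed residual is an output of only one edge, so this sequence includes every edge from which $U_i$ is computed, and in particular $e$. The last order contains a mark, so every order in the sequence contains exactly one.

The mark therefore passes from $\omega$ to an output $\omega'$ of $e$, and from there along links to $U_i$. Thus $i\in D(\omega')$. The marked output of $e$ is unique, so $D(\omega')=D(e)$. By backward induction, every marked vertex is good.

*(c)* By Table 1, each vertex now has at most one link belonging to any one edge. If a marked vertex is an input of that edge, the link is followed. If it is an output, it was marked through that link. The unique route from $(j,+)$ is therefore its connected component, and the result follows from (a). ∎

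### D Proofs for Section 5

We use the paths of Appendix B, starting from $X_1=t$, together with (7), which holds for all parameters. Write $X_\omega=-\ln(1-U_\omega)$, $L_\omega=-\ln U_\omega$ and $E_m=-\ln(1-W_m)$.

For an inverted logistic pair with exponential values $(X_a,X_b)=(x,y)$, the residual $X_{b\mid a}$ equals
$$\Psi_\alpha(y\mid x)=\varrho-x+(1/\alpha-1)\ln(\varrho/x),\qquad\varrho=(x^{1/\alpha}+y^{1/\alpha})^\alpha.$$
Consequently,
$$x\sim t\ \text{ and }\ \Psi_\alpha(y\mid x)\to z\in(0,\infty)\quad\Longrightarrow\quad y\sim(z/\alpha)^\alpha t^{1-\alpha}. \tag{8}$$

#### D.1 Proof of Proposition 2

By (8), $X_2\asymp t^{1-\alpha}$. If $U_3$ is extreme with sign $+$, then $U_{2\mid3}$ is moderate, by Lemma 2. Applying (8) again gives $X_2\asymp t^{1-\beta}$. Hence $\chi_{\{1,3\}}=0$ if $\alpha\ne\beta$.

Let $\alpha=\beta$. Then $X_{1\mid2}=\Psi_\alpha(t\mid X_2)\to\infty$, and the logistic corner gives $X_{3\mid2}-X_{1\mid2}\to-\ln K^{-1}(W_3)$. Also, $\partial\Psi_\alpha(y\mid X_2)/\partial y\to1$ uniformly for $y\in[t/2,2t]$. Therefore $X_3-t\to-\ln K^{-1}(W_3)$.

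So $\tilde\Theta_3^{1,+}$ is positive and has the same law as for a logistic pair with parameter $\gamma$, giving $\chi_{\{1,3\}}=2-2^\gamma$. Moreover, $\tilde\Theta_2^{1,+}=0$. Symmetry between variables $1$ and $3$ gives $\mathcal A$. ∎

#### D.2 Proof of Proposition 3

Uniformly for $y\in[t/2,2t]$ and for $x/\sqrt t$ in a compact subset of $(0,\infty)$,
$$\Psi_{1/2}(y\mid x)=y-x+\tfrac12\ln t+O(1). \tag{9}$$
For a logistic pair with $(X_a,X_b)=(x,y)$, the formula for $h$ in Appendix A.2 gives, uniformly for $x\ge1$ and $y\ge x+1$,
$$X_{b\mid a}=(y-x)/\alpha+O(1),\qquad L_{a\mid b}=(1/\alpha-1)(y-x)+O(1). \tag{10}$$
These relations can be inverted by monotonicity. An independence edge leaves the values of both residuals unchanged.

Put $P=X_2$ and $Q=X_{3\mid2}$. By (8) and (9), $P\sim(2E_2t)^{1/2}$ and $Q\sim(2E_3t)^{1/2}$. Two applications of (9), followed by the logistic corner on $16\mid2345$, give
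$$X_{1\mid23}=t-P-Q+\ln t+O(1),\qquad X_{6\mid45}=X_{1\mid23}+O(1). \tag{11}$$
By (10) on the edge $23$, we have $X_3=P+Q/2+O(1)$ and $L_{2\mid3}=Q/2+O(1)$. The upper corner on $34$ and the lower corner on $25\mid34$ then give
$$X_4=P+Q/2+O(1),\qquad L_{5\mid4}=Q/2+O(1).$$

Suppose that $4E_2>E_3$. By (10) on the edge $45$,
$$X_5=P-Q/2+O(1),\qquad X_{4\mid5}=3Q/2+O(1).$$
Both are of order $\sqrt t$, and their sum is $P+Q+O(1)$. Applying (9) on $46\mid5$ and $56$, and comparing with (11), gives $X_6=t+O(1)$. The variables that are extreme in the upper tail are exactly $1$ and $6$.

Suppose instead that $4E_2<E_3$. The residual $L_{5\mid4}$ decreases in $X_5$. If $X_5\ge\ln t$, then (10) gives $Q/2\le X_4/2+o(\sqrt t)$, that is, $Q\le2P+o(\sqrt t)$. This is false for large $t$, so eventually $X_5<\ln t$. If $U_6$ were extreme with sign $+$, Lemma 2 and (8) would give $X_5\asymp\sqrt t$. So only variable $1$ is extreme in the upper tail.

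The two events have probabilities $4/5$ and $1/5$, and the result follows from (7). ∎

#### D.3 Proof of Theorem 3

We reduce from PARTITION, which is NP-complete (Karp, 1972). Given positive integers $n_1,\ldots,n_m$, it asks whether $\sum_k\epsilon_kn_k=0$ for some $\boldsymbol\epsilon\in\{-1,1\}^m$. Write $|\cdot|$ for the Euclidean norm, and put $\boldsymbol a=\boldsymbol n/|\boldsymbol n|$ and $\boldsymbol b=\boldsymbol 1/\sqrt m$. We express all residuals on the standard normal scale.

*Gaussian blocks.* Let $\boldsymbol c$ be a unit vector with positive entries, and let $\boldsymbol G$ be standard normal in $\mathbb R^m$. Set $Z_1=\boldsymbol c^\top\boldsymbol G$, and $Z_k=G_k$ for $k\ge2$. This is a $D$-vine $B(\boldsymbol c)$ with Gaussian copulas on the edges $(1,k\mid2,\ldots,k-1)$, for which
$$\rho^2=\frac{c_k^2}{c_1^2+c_k^2+\cdots+c_m^2},$$
and independence copulas elsewhere.

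The residuals of the variables given their successors form the vector $\boldsymbol G$. The residuals given their predecessors form $O_{\boldsymbol c}\boldsymbol G$, where $O_{\boldsymbol c}$ is orthogonal with first row $\boldsymbol c^\top$. Listing the variables in reverse exchanges these two roles.

*The vine.* Concatenate four blocks: $B(\boldsymbol b)$, reversed $B(\boldsymbol a)$, $B(\boldsymbol a)$, and reversed $B(\boldsymbol b)$. Label the variables $(l,k)$, where $l$ is the block and $k$ is the index before any reversal. The first variable is $(1,1)$ and the last is $(4,1)$.

Put the Student copula on each edge with conditioned pair $(l,k),(l+1,k)$, except for the pair $(2,1),(3,1)$. Put the independence copula on all other edges between blocks. This $D$-vine has dimension $d=4m$ and can be constructed in polynomial time.

Let $I^l_k$ and $J^l_k$ be the residuals of $(l,k)$ given the variables to its left and to its right, respectively, within its own block. Then
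$$\boldsymbol J^1=O_{\boldsymbol b}^\top\boldsymbol I^1,\quad \boldsymbol J^2=O_{\boldsymbol a}\boldsymbol I^2,\quad \boldsymbol J^3=O_{\boldsymbol a}^\top\boldsymbol I^3,\quad \boldsymbol J^4=O_{\boldsymbol b}\boldsymbol I^4.$$
The first variable is $T=I^1_1$, and the last is $Z=J^4_1$.

Each variable has at most one Student edge to the next block and at most one to the previous block. In the simulation algorithm, $I^{l+1}_k$ is therefore obtained from $J^l_k$ by (6), with $\rho=0$ and an independent $\xi$. The exception is $I^3_1$, which is an independent standard normal variable.

*A Student edge.* Suppose such an edge takes $z$ to $z'$, with Student-scale values $y$ and $y'$. Then $z'$ has the sign of $\xi$, and
$$\xi^2\le(\nu+y'^2)/(\nu+y^2)\le\xi^2+1.$$
The function $g(x)=-\ln\{1-\Phi(\sqrt x)\}$ has $g(x)-x/2$ increasing, because Mills' ratio decreases. Also, $g(z^2)=(\nu/2)\ln(\nu+y^2)+O(1)$, uniformly in $z$. Hence, for an absolute constant $c_0$,
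$$\big(|z'|-|z|\big)^2\le|z'^2-z^2|\le c_0\big(1+\big|\ln|\xi|\big|\big). \tag{12}$$

Let $\Delta$ be the sum of the right-hand sides of (12) over all Student edges, plus $(I^3_1)^2+\sum_{k\ge2}(I^1_k)^2$. It is independent of $T$, and $\mathrm Ee^{\lambda\Delta}<\infty$ for some $\lambda>0$. Let $\boldsymbol\epsilon$ be the vector of signs of the variables $\xi$ entering block 2. For $T>0$, orthogonality and (12) give
$$|\boldsymbol I^2-T\boldsymbol\epsilon/\sqrt m|\le2\sqrt\Delta,\qquad \big|\,|\boldsymbol J^4|^2-T^2+(J^2_1)^2\big|\le\Delta,\qquad J^2_1=\boldsymbol a^\top\boldsymbol I^2. \tag{13}$$

*No partition exists.* There is then a $\delta_0\in(0,1]$ with $|\boldsymbol a^\top\boldsymbol\epsilon|/\sqrt m\ge\delta_0$ for every $\boldsymbol\epsilon$. By (13),
$$Z^2\le T^2-(\delta_0T-2\sqrt\Delta)_+^2+\Delta\le(1-\delta_0^2/2)T^2+5\Delta.$$
For $z>0$, it follows that
$$\Pr(T>z,Z>z)\le\Pr\{T^2>(1+\delta_0^2/4)z^2\}+\Pr(T>z)\Pr(20\Delta>\delta_0^2z^2).$$
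The corresponding exponential threshold satisfies $x\sim z^2/2$, so (ii) holds.

*A partition exists.* Choose $\boldsymbol\epsilon$ with $\boldsymbol a^\top\boldsymbol\epsilon=0$, and put $\boldsymbol x=O_{\boldsymbol a}\boldsymbol\epsilon/\sqrt m$, so that $x_1=0$. Consider the event that the variables $\xi$ entering block 2 have signs $\boldsymbol\epsilon$, those entering block 3 have the signs of the non-zero $x_k$, and those entering block 4 are positive. This event has positive probability and does not involve $T$.

On this event, as $T\to\infty$ with $w$ fixed, (12) and (13) give in turn
$$\boldsymbol J^2=T\boldsymbol x+O(1),\qquad \boldsymbol I^3=T\boldsymbol x+O(1),\qquad \boldsymbol J^3=T\boldsymbol\epsilon/\sqrt m+O(1),$$
$$\boldsymbol I^4=T\boldsymbol b+O(1),\qquad \boldsymbol J^4=(T,0,\ldots,0)^\top+O(1).$$
Since $J^2_1=O(1)$, the second relation in (13) gives $Z^2=T^2+O(1)$, with $Z>0$ for large $T$. Therefore $X_d=X_1+O(1)$ on this event, and (7) gives (i). ∎
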